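# The stochastic Lagrangian formulation of the fractional Navier–Stokes equations at the threshold BMO^{1−α}

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Zhang solved the stochastic Lagrangian (Constantin–Iyer) system for the Navier–Stokes equations with Lévy dissipation of order $\alpha\in(1,2)$ and data in $W^{1,p}$, $p>2d/\alpha$. We treat every $\alpha\in(0,2)$ and identify the critical space for the Lagrangian problem. The velocity exists for small data in $B^{1-\alpha}_{\infty,\infty}$. Within this class, the mean-square deformation of the stochastic flow is comparable to the $\mathrm{BMO}^{1-\alpha}$ norm of the datum whenever either is small. For small data in $\bigcap_{q>2}B^{1-\alpha}_{\infty,q}$, the flow can be almost nowhere differentiable. As a consequence, Zhang's local and global theorems hold for all $\alpha\in(0,2)$ and $d/\alpha\le p<\infty$. For $\alpha=2$, we show that the stochastic flows of Koch–Tataru solutions are Sobolev differentiable up to the initial time.

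## 1. Introduction

Let $d\ge2$. Let $L$ be a Lévy process in $\mathbb R^d$ with generator $\mathcal L$ and $\mathbb Ee^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$. With $\mathbf P$ the Leray projection, consider
$$\partial_tu+\mathbf P\operatorname{div}(u\otimes u)=\mathcal Lu,\qquad \operatorname{div}u=0,\qquad u(0)=u_0. \tag{1.1}$$
The equation is integrated in time and tested against Schwartz fields $\phi$; note that $\nabla\mathbf P\phi\in L^1\cap L^\infty$. Its stochastic Lagrangian form [CI, Z] is
$$X_{t,s}(x)=x-\int_s^tu(r,X_{t,r}(x))\,dr+L_{t-s},\qquad 0\le s\le t, \tag{1.2}$$
$$u(t)=\mathbf P\,\mathbb E\big[(\nabla X_{t,0})^\top u_0(X_{t,0})\big]. \tag{1.3}$$
The backward convention of [Z] corresponds to $u(t)\mapsto-u(-t)$.

For $\alpha\in(0,2)$ and $T\in(0,\infty]$, our only assumption on the noise is
$$\Lambda^{-1}|\xi|^\alpha\le\operatorname{Re}\psi(\xi)\le\Lambda|\xi|^\alpha\qquad\text{for }|\xi|\ge T^{-1/\alpha}. \tag{$H_T$}$$
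Since $\sqrt{\operatorname{Re}\psi}$ is subadditive, Zhang's hypothesis is equivalent to $(H_1)$ for some $\Lambda$. The Lévy measure may be singular and nonsymmetric.

### 1.1. Previous results

*The Lagrangian system.* Zhang [Z, Theorems 3.6 and 5.1] solved (1.2)–(1.3) for $\alpha\in(1,2)$ and $u_0\in W^{1,p}$, $p>2d/\alpha$. His solution is local in time, and global on the torus for large viscosity. For $\alpha\le1$ he needs $u_0\in W^{2,p}$, $p>d$.

Later strong well-posedness and flow theorems for stable-like SDEs [CSZ, CZZ, SX, TW] require subcritical drifts of spatial regularity greater than $1-\alpha/2$. See [TW] for a recent account, which lists the critical case as open for general drifts.

For Brownian noise, Röckner and Zhao [RZ] reached critical Ladyzhenskaya–Prodi–Serrin drifts. There are related results of Krylov and of Kinzebulatov–Madou; see the references in [TW]. Galeati [G] proved uniqueness results for trajectories of Leray solutions, without moment bounds for $\nabla X$. To my knowledge, none of these gives differentiability of the flow for general Koch–Tataru solutions [KT].

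*The equation (1.1).* For the fractional Laplacian, well-posedness in critical Besov spaces with finite integrability goes back to Chae–Lee [CL] and Wu [W]. For $1<\alpha<2$, Yu and Zhai [YZ] reached the largest critical space $\dot B^{1-\alpha}_{\infty,\infty}$. Tang and Xiong [TX] proved norm inflation in supercritical spaces, including $W^{1,p}(\mathbb R^3)$ for $2\le p<3/\alpha$.

These results do not settle the Lagrangian problem. For subcritical data, smoothing makes $\|\nabla u(t)\|_\infty$ integrable. For general critical data one only has $\|\nabla u(t)\|_\infty\lesssim1/t$, and we shall see that $\nabla X_{t,0}$ may fail to exist.

### 1.2. Results

Let $S_j=\chi(2^{-j}D)$, where $\chi$ is smooth, radial, nonincreasing, equal to $1$ on $|\xi|\le1$, and supported in $|\xi|\le2$. For $j\in\mathbb Z$ put $\Delta_j=S_j-S_{j-1}$ and $\lambda_j=2^{j\alpha}$. Define
$$[f]_T=\sup_{j\in\mathbb Z}\ 2^{j(1-\alpha)}\min\{1,(T\lambda_j)^{1/2}\}\,\|\Delta_jf\|_\infty,$$
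$$[\![f]\!]_T=[f]_T+\sup_{x,\ n:\,T\lambda_n\ge1}\Big(2^{nd}\int_{B(x,2^{-n})}\sum_{j\ge n}2^{2j(1-\alpha)}|\Delta_jf|^2\Big)^{1/2}.$$
For $T<\infty$, adding $\|S_0f\|_\infty$ gives norms on $B^{1-\alpha}_{\infty,\infty}$ and on $\mathrm{bmo}^{1-\alpha}=F^{1-\alpha}_{\infty,2}$, respectively [FJ]. For $T=\infty$ these are the seminorms of $\dot B^{1-\alpha}_{\infty,\infty}$ and $\mathrm{BMO}^{1-\alpha}=(-\Delta)^{(\alpha-1)/2}\mathrm{BMO}$.

In Theorems 1–3 we assume $(H_T)$, and $u_0\in B^{1-\alpha}_{\infty,\infty}$ is divergence free. Constants depend only on $d,\alpha,\Lambda$ and the indicated exponents. Put $N=3+4/\alpha$.

**Theorem 1 (the velocity).** There are $\varepsilon_0,C_0>0$ such that, if $[u_0]_T\le\varepsilon_0$, then (1.1) has a solution up to time $T$ with $S_0u$ bounded on bounded time intervals and
$$2^j\|\Delta_ju(t)\|_\infty\le C_0[u_0]_T\max\{\lambda_j,(\lambda_j/T)^{1/2}\}(1+t\lambda_j)^{-N}. \tag{1.4}$$
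It is the only such solution, even if $[u_0]_T$ is replaced by $\varepsilon_0$ in (1.4). Any solution in $C_tW^{1,p}$, $d/\alpha\le p<\infty$, with the same datum equals $u$.

For $s>0$, $X_{t,s}$ is a volume-preserving diffeomorphism. Write
$$J_{t,s}=\nabla X_{t,s},\qquad \eta_T=\sup_{0<s\le t\le T}\ \sup_x\|J_{t,s}(x)-I\|_{L^2(\Omega)}.$$

**Theorem 2 (the flow).** Let $u$ be as in Theorem 1.

(a) For each $q\ge2$ there is $\varepsilon_q>0$ with the following property. If $[\![u_0]\!]_T\le\varepsilon_q$, then for every $(t,x)$ the limit $J_{t,0}(x)=\lim_{s\downarrow0}J_{t,s}(x)$ exists almost surely, and
$$\Big\|\sup_{0\le s\le t}|J_{t,s}(x)-I|\Big\|_{L^q(\Omega)}\le C_q[\![u_0]\!]_T .$$
For every $t$, almost surely $X_{t,0}\in W^{1,q}_{\rm loc}$, it preserves volume, and $\nabla X_{t,0}=J_{t,0}$.

(b) With no finiteness assumption on $[\![u_0]\!]_T$,
$$\min\{1,[\![u_0]\!]_T\}\asymp\min\{1,[u_0]_T+\eta_T\}.$$
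If $T=\infty$, then
$$\min\{1,\|u_0\|_{\mathrm{BMO}^{1-\alpha}}\}\asymp\min\{1,\eta_\infty\}.$$

(c) Let $\mathcal L=-(-\Delta)^{\alpha/2}$. There are periodic data in $\bigcap_{q>2}B^{1-\alpha}_{\infty,q}$, with $[u_0]_\infty$ arbitrarily small, such that for every $t>0$, almost surely, $X_{t,0}$ is almost nowhere differentiable and is not in $W^{1,1}_{\rm loc}$.

In the next two statements the domain is $\mathbb R^d$ or $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$.

**Theorem 3 (the representation).** Let $1<p<\infty$. If $u_0\in L^p$ and $[\![u_0]\!]_T\le c_p$, then (1.3) holds and $\|u(t)\|_p\le C_p\|u_0\|_p$.

**Corollary 4.** Assume $(H_1)$ with any $\alpha\in(0,2)$, and replace $L$ by $\nu^{1/\alpha}L$, $\nu\ge1$. Let $u_0\in W^{1,p}$ be divergence free, with $d/\alpha\le p<\infty$.

Then (1.2)–(1.3) has a solution $u\in C([0,T];W^{1,p})$ for some $T>0$ independent of $\nu$. All moments of $\nabla X_{t,0}(x)$ are bounded uniformly in $(t,x)$, and $u$ is the unique solution of (1.1) in $C([0,T];W^{1,p})$. If $p>d/\alpha$, then $T$ depends on $u_0$ only through its norm.

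The solution is global, with moment bounds on bounded time intervals, in each of these cases:

- on $\mathbb T^d$, if $\nu\ge C[u_0]_1$;
- on $\mathbb R^d$, if $(H_\infty)$ holds and $\nu\ge C[u_0]_\infty$, in particular if $\nu\ge C\|\nabla u_0\|_{d/\alpha}$.

**Theorem 5 (classical Navier–Stokes).** Let $\mathcal L=\Delta$, and let $u$ be the Koch–Tataru solution on $\mathbb R^d$. Then Theorem 2(a) and Theorem 3 hold with $T=\infty$ and with $\|u_0\|_{\mathrm{BMO}^{-1}}$ in place of $[\![u_0]\!]_T$.

The main new results are Theorems 2, 3 and 5, together with the critical endpoint in Corollary 4. For the fractional Laplacian with $\alpha>1$, the existence part of Theorem 1 is essentially [YZ]. I know of no earlier version in this space for $\alpha\le1$, or under $(H_T)$ alone. By [TX], the range $p\ge d/\alpha$ is optimal at least for $d=3$ and $\alpha<3/2$.

**Method.** We use the Zvonkin/Itô–Tanaka idea (cf. [FGP]), but no auxiliary equation has to be solved. For a Navier–Stokes drift, the explicit map $x\mapsto x-su(s,x)$ cancels the velocity gradient in the Jacobian equation and leaves only a martingale and the pressure Hessian. We control both by a Carleson measure, in the spirit of [KT], on tubes that follow the mollified velocity, as in [CV].

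## 2. Preliminaries

We use standard Littlewood–Paley estimates [BCD]. We write $f_j=\Delta_jf$ and $\tilde f_j=\sum_{|k-j|\le2}f_k$, except that the symbol $u_0$ always denotes the datum.

**Normalization.** Both seminorms increase with $T$. Summing a geometric series and covering large balls by small ones gives
$$[f]_{aT}\le a^{1/2}[f]_T,\qquad[\![f]\!]_{aT}\le Ca^{1/2}[\![f]\!]_T\qquad(a\ge1). \tag{2.1}$$
By subadditivity, $(H_T)$ implies $(H_{2^\alpha T})$ with a comparable constant. We may therefore replace a finite $T$ by an adjacent power of $2^\alpha$. The scaling $u\mapsto R^{\alpha-1}u(R^\alpha t,Rx)$, $\psi\mapsto R^\alpha\psi(\cdot/R)$ then reduces to $T=1$. The case $T=\infty$ follows by uniqueness on letting $T\to\infty$, apart from the last assertion of Theorem 2(b), which is proved separately.

So let $T=1$, and set
$$\varepsilon=[u_0]_1,\qquad\beta=[\![u_0]\!]_1,\qquad\sigma=1-\alpha/2,$$
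$$m_j=\max\{\lambda_j,\lambda_j^{1/2}\},\qquad\omega_j(t)=(1+t\lambda_j)^{-N}.$$
Let $|\cdot|_\sigma$ be the $\sigma$-Hölder seminorm. We decrease $\varepsilon_0$ finitely many times.

**The noise.** There is no Gaussian part, and $\operatorname{Re}\psi\le C$ on the unit ball by subadditivity. Let $\mathsf n$ be the Lévy measure. Averaging $\operatorname{Re}\psi$ over $|\xi|\le1/r$ gives
$$\int\min\{1,|y|^2/r^2\}\,\mathsf n(dy)\le Cr^{-\alpha},\qquad0<r\le1. \tag{2.2}$$
Write $L_t=b_rt+Y^r_t+Z^r_t$, where $Y^r$ consists of the compensated jumps of size at most $r$, and $Z^r$ is an independent compound Poisson process. Then
$$\mathbb E\sup_{s\le t}|Y_s^r|^2\le Ctr^{2-\alpha},\qquad\mathbb P(Z^r\not\equiv0\text{ on }[0,t])\le Ctr^{-\alpha}. \tag{2.3}$$
Put $\mathcal L^r=\mathcal L-b_r\cdot\nabla$.

The next lemma is a version, for our class of operators, of a familiar transport–diffusion estimate (cf. [HK, CZZ]).

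**Lemma 2.1.** There are $c,c_*>0$ with the following property. Let $f(t)$, $0\le t\le1$, be bounded with spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$, and suppose
$$\partial_tf+b\cdot\nabla f=(\mathcal L+\mu\Delta)f+g.$$
Here $\mu\ge0$, $b$ is bounded, and $\|\nabla b\|_\infty\le c_*\max\{1,\lambda_j\}$. Then, uniformly in $\mu$,
$$\|f(t)\|_\infty\le Ce^{-c\lambda_jt}\|f(0)\|_\infty+C\int_0^te^{-c\lambda_j(t-s)}\|g(s)\|_\infty\,ds.$$

*Proof.* Let $X$ solve (1.2) with drift $b$ and with the Brownian motion generated by $\mu\Delta$ added to the noise. Itô's formula gives
$$f(t,x)=\mathbb Ef(s,X_{t,s})+\mathbb E\int_s^tg(r,X_{t,r})\,dr.$$
This proves the lemma when $2^j\le K$, for any fixed $K$.

Let $2^j>K\ge4$ and $r=K2^{-j}$. By (2.2), we can fix $K$ so large that on $2^{j-2}\le|\xi|\le2^{j+2}$ the exponent $\psi^r$ of $Y^r$ satisfies
$$\operatorname{Re}\psi^r\ge\operatorname{Re}\psi-2\mathsf n(|y|>r)\ge c\lambda_j,\qquad|\nabla^m\psi^r|\le C_m\lambda_j2^{-jm}\quad(m\ge1).$$
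Let $\tau=\ell/\lambda_j$. The multiplier $e^{-\tau\psi^r}$, smoothly cut off to this annulus, has a kernel of $L^1$ norm at most $C(1+\ell)^{d+1}e^{-c\ell}$. Fix $\ell$ so that this is at most $1/4$.

Let $s=t-\tau\ge0$, and let $\bar X$ solve the equation for $X$ with $Y^r$ deleted. Then $\bar X$ is independent of $Y^r$, and Gronwall's lemma gives
$$|X_{t,s}-\bar X_{t,s}-Y^r_\tau|\le(e^{c_*\ell}-1)\sup_{[0,\tau]}|Y^r|.$$
Conditioning on $\bar X$, and using Bernstein's inequality and (2.3), we obtain
$$|\mathbb Ef(s,X_{t,s})|\le\big(\tfrac14+C(e^{c_*\ell}-1)\big)\|f(s)\|_\infty\le\tfrac12\|f(s)\|_\infty$$
for small $c_*$. Now iterate in steps of length $\tau$. ∎

For divergence-free $v,z$, define
$$\mathcal R_j(v,z)=S_{j-5}v\cdot\nabla z_j-\Delta_j\mathbf P(v\cdot\nabla z),\qquad\Phi_j(x)=2^{jd}(1+2^j|x|)^{-d-2}.$$

**Lemma 2.2.** Pointwise,
$$|\mathcal R_j(v,z)|\lesssim\|\nabla S_{j-5}v\|_\infty\,\Phi_j*|\tilde z_j|+\|\nabla S_{j+6}z\|_\infty\sum_{|k-j|\le4}\Phi_j*|v_k|+2^j\sum_{k>j+4}\Phi_j*(|v_k||\tilde z_k|).$$

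*Proof.* Split $v=b+\sum_{k\ge j-4}v_k$, with $b=S_{j-5}v$. Let $K_j$ be the kernel of $\Delta_j\mathbf P$. In the terms containing $b$ we may replace $z$ by $\tilde z_j$. After an integration by parts they equal
$$\int\big((b(x)-b(y))\cdot\nabla\big)K_j(x-y)\,\tilde z_j(y)\,dy.$$
For $|k-j|\le4$ we may replace $z$ by $S_{j+6}z$. For $k>j+4$ we may replace $z$ by $\tilde z_k$ and move the derivative onto $K_j$. ∎

## 3. Proof of Theorem 1

**Existence.** Replace $\mathcal L$ by $\mathcal L'=\mathcal L+n^{-1}\Delta$, and $u_0$ by $S_nu_0$. The operator $e^{t\mathcal L'}\mathbf P\operatorname{div}$ has norm at most $C_nt^{-1/2}$ on $L^\infty$. Picard iteration therefore gives a solution $u$, continuous in every $C_b^m$, which persists as long as it is bounded. Its blocks satisfy
$$\partial_tu_j+S_{j-5}u\cdot\nabla u_j=\mathcal L'u_j+\mathcal R_j(u,u). \tag{3.1}$$

Let
$$\Theta(t)=\sup_{s\le t}\sup_j\frac{2^j\|u_j(s)\|_\infty}{m_j\omega_j(s)}.$$
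This is continuous, since the terms tend to zero locally uniformly in $s$ as $|j|\to\infty$. Also $\Theta(0)\le C\varepsilon$. We have $\|\nabla S_ju\|_\infty\le C\Theta m_j$, so Lemma 2.2 gives
$$2^j\|\mathcal R_j(u,u)\|_\infty\le C\Theta^2\Big(m_j^2\omega_j+\sum_{k>j}4^{j-k}m_k^2\omega_k^2\Big). \tag{3.2}$$

We apply Lemma 2.1, using $\omega_k\le\omega_j$ for $k>j$ and the elementary bounds
$$e^{-c\lambda_j(t-s)/2}\omega_j(s)\le C\omega_j(t),\qquad\int_0^1m_j\big(e^{-c\lambda_js/2}+\omega_j(s)\big)ds\le C,\qquad\sum_{k>j}4^{j-k}m_k\le Cm_j.$$
The last one uses $\alpha<2$. We obtain $\Theta\le C\varepsilon+C\Theta^2$ as long as $\Theta$ is small. By continuity, $\Theta\le C_0\varepsilon$. Summing over $j$ gives
$$t^{1/2}|u(t)|_\sigma+t\|\nabla u(t)\|_\infty+t^{1+1/\alpha}\|\nabla^2u(t)\|_\infty\le C\varepsilon. \tag{3.3}$$

Fix $\kappa\in(\max\{0,1-1/\alpha\},1/2)$. Summation also gives $\|u-S_0u\|_\infty\le C\varepsilon t^{-\kappa}$. The kernel of $S_0\mathbf P\operatorname{div}$ has mean zero and is $O((1+|x|)^{-d-1})$. Hence
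$$\|S_0\mathbf P\operatorname{div}(u\otimes u)\|_\infty\le C\|u\|_\infty|u|_\sigma\le C\varepsilon t^{-1/2}\|u\|_\infty.$$
Gronwall's lemma now bounds $S_0u$, and
$$\|u(t)\|_\infty\le C(\|S_0u_0\|_\infty+\varepsilon)\,t^{-\kappa}. \tag{3.4}$$

Thus the approximations exist on $[0,1]$. They are uniformly bounded in $C_b^5$ away from $t=0$, and the equation bounds their time derivatives there. A subsequence converges locally uniformly on $(0,1]\times\mathbb R^d$. Since $2\kappa<1$, dominated convergence shows that the limit solves (1.1). It satisfies (1.4), (3.3) and (3.4), and lies in $C((0,1];C_b^4)$.

**Uniqueness.** Let $v$ be a second solution, which either (i) satisfies (1.4) with $\varepsilon_0$ and has $S_0v$ bounded, or (ii) lies in $C_tW^{1,p}$. Put $z=u-v$, $\gamma=\alpha/2$, and
$$Z=\sup_{t\le\tau}\sup_{j\ge0}2^{-j\gamma}\|S_jz(t)\|_\infty.$$
This is finite because $\gamma>\max\{0,\alpha-1\}$.

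In case (ii), compactness gives $\sup_t\|\nabla v_k\|_p\to0$ as $k\to\infty$. In both cases we can therefore fix $n\ge10$ such that $\|\nabla S_jv\|_\infty\le C\varepsilon_0\lambda_j$ for $j\ge n-5$. In case (ii) we also arrange that $\|v_k\|_p\le\varepsilon_02^{-k}$ for $k\ge n$.

For $j>n$,
$$\partial_tz_j+S_{j-5}v\cdot\nabla z_j-\mathcal Lz_j=\mathcal R_j(v,z)+\mathcal R_j(z,u)-S_{j-5}z\cdot\nabla u_j.$$
By Lemma 2.2, the right side is bounded by
$$C\varepsilon_0\lambda_j2^{j\gamma}Z+CZ\,2^j\sum_{k>j}2^{k\gamma}\big\|\Phi_j*(|u_k|+|v_k|)\big\|_\infty.$$
For $u$, and for $v$ in case (i), we have $\int_0^1\|u_k\|_\infty dt\le C\varepsilon_02^{-k}$. In case (ii),
$$\|\Phi_j*|v_k|\|_\infty\le C2^{jd/p}\|v_k\|_p\le C\varepsilon_0\lambda_j2^{-k}.$$
Since $\gamma<1$, Lemma 2.1 gives $\|z_j(t)\|_\infty\le C\varepsilon_02^{j\gamma}Z$ for $t\le\tau$.

For the low frequencies, write
$$S_n(v\otimes z)=S_n\Big(S_{n+4}v\otimes S_{n+6}z+\sum_{k>n+4}v_k\otimes\tilde z_k\Big),$$
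and similarly for $z\otimes u$. The same bounds show that the forcing in the equation for $S_nz$ has sup norm at most $h(t)Z$, with $h\in L^1(0,1)$ independent of $\tau$. Hence
$$Z\le C\Big(\varepsilon_0+\int_0^\tau h\Big)Z,$$
so $Z=0$ for small $\tau$. The argument can be restarted at any time at which $u=v$, and weak continuity finishes the proof. It applies equally to periodic $W^{1,p}$ solutions. ∎

## 4. Carleson estimates along the flow

Let $R=2^{-n}\le1$. By (3.3),
$$\int_0^{R^\alpha}\big(\|\nabla S_nu\|_\infty+R^{-1}\|u-S_nu\|_\infty\big)ds\le CR^{\sigma-1}\int_0^{R^\alpha}|u(s)|_\sigma\,ds\le C\varepsilon. \tag{4.1}$$
An *$R$-tube* is a set
$$\{(s,y):0<s\le R^\alpha,\ |y-\theta_s|<R\},\qquad\text{where }\dot\theta_s=S_nu(s,\theta_s)-b_R.$$
By (4.1), the flow of this ODE is $2$-bi-Lipschitz. So a tube whose radius is enlarged by a fixed factor is covered by boundedly many $R$-tubes.

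For $F\ge0$ define
$$\mathcal C(F)=\sup_R\ \sup_{R\text{-tubes}}R^{-d}\iint_{\rm tube}F,\qquad\mathcal K(F)=\sup_{t\le1,\,x}\mathbb E\int_0^tF(s,X_{t,s}(x))\,ds.$$

**Lemma 4.1.** If $0\le F(s,y)\le a/s$, then $a+\mathcal C(F)\asymp a+\mathcal K(F)$.

*Proof.* We first show, by Nash's argument, that for $s>0$ the law of $X_{t,s}(x)$ has density at most $C(t-s)^{-d/\alpha}$. Let $f\in C_c^\infty$ and $h(t)=P_{t,s}f:=\mathbb Ef(X_{t,s})$. Incompressibility and $(H_1)$ give
$$\|h\|_1\le\|f\|_1,\qquad\tfrac d{dt}\|h\|_2^2\le-c\|h\|_{\dot H^{\alpha/2}}^2+C\|h\|_2^2.$$
Nash's inequality yields $\|P_{t,s}\|_{1\to2}\le C(t-s)^{-d/(2\alpha)}$. The adjoint evolution has the same form. Composing the two bounds proves the claim.

By (2.3), there is a constant $\delta_0\in(0,1)$ such that
$$E_R=\Big\{\sup_{\tau\le\delta_0R^\alpha}|L_\tau-b_R\tau|\le R/4\Big\}$$
has probability at least $7/8$. By monotone convergence we may assume that $F$ vanishes for small $s$, so that $\mathcal K(F)<\infty$.

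Given $t\le\delta_0$ and $x$, choose $R$ with $2^{-\alpha}\delta_0R^\alpha<t\le\delta_0R^\alpha$, and take the $R$-tube with $\theta_t=x$. On $E_R$, (4.1) and Gronwall's lemma give
$$|X_{t,s}(x)-\theta_s|\le e^{C\varepsilon}(R/4+C\varepsilon R)<R.$$
Let $\xi=\int_0^tF(s,X_{t,s})ds$. Using the density bound for $s\le t/2$ and $F\le a/s$ for $s>t/2$, we get
$$\mathbb E[\xi1_{E_R}]\le C\,\mathcal C(F)+a.$$
The Markov property gives $\mathbb E\xi^2\le2\mathcal K(F)^2$, so $\mathbb E[\xi1_{E_R^c}]\le\mathcal K(F)/2$. If $t>\delta_0$, the interval $[\delta_0,t]$ contributes at most $Ca$, and we apply the Markov property at $\delta_0$. Altogether,
$$\mathcal K(F)\le C\,\mathcal C(F)+Ca+\tfrac12\mathcal K(F).$$

Conversely, fix an $R$-tube and put $t=\delta_0R^\alpha$. The part of the tube with $s\ge t$ contributes at most $Ca$. For $s<t$, Gronwall's lemma shows that on $E_R$ we have $X_{t,s}^{-1}(B(\theta_s,R))\subset B(\theta_t,3R)$. Since $X_{t,s}$ preserves volume,
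$$1_{E_R}\int_{B(\theta_s,R)}F(s,y)\,dy\le\int_{B(\theta_t,3R)}F(s,X_{t,s}(x))\,dx.$$
Integrate in $s$ and take expectations. ∎

Let $\pi$ be the pressure, and put $H=\nabla^2\pi=\nabla^2(-\Delta)^{-1}\partial_i\partial_l(u^iu^l)$.

**Lemma 4.2.** We have $|H(s,y)|\le C\varepsilon^2s^{-2}$, and for every $\delta\ge0$,
$$\mathcal C(s|H|1_{s>\delta})\le C\,\mathcal C(s|\nabla u|^21_{s>\delta})+C\varepsilon^2.$$

*Proof.* Fix $s$ and concentric balls $B_R,B_{2R},B_{3R}$ with centre $x_0$. Since $\operatorname{div}u=0$, we may replace $u$ by $v=u-u(x_0)$ in the formula for $H$. Let $V=\zeta v$, where $\zeta$ is a standard cutoff equal to $1$ on $B_{2R}$ and supported in $B_{3R}$. Then
$$\partial_i\partial_l(v^iv^l)=Q+2\operatorname{div}(V\operatorname{div}V)+\partial_i\partial_l\big((1-\zeta^2)v^iv^l\big),$$
where $Q=\partial_iV^l\partial_lV^i-(\operatorname{div}V)^2$.

Both $V\operatorname{div}V=V(v\cdot\nabla\zeta)$ and $(1-\zeta^2)v\otimes v$ vanish on $B_{2R}$. The kernels acting on them are $O(|y|^{-d-1})$ and $O(|y|^{-d-2})$, respectively. Since $|v(y)|\le|u|_\sigma|y-x_0|^\sigma$ and $2\sigma-2=-\alpha$, we get
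$$H=\nabla^2(-\Delta)^{-1}Q+O(\varepsilon^2s^{-1}R^{-\alpha})\quad\text{on }B_R. \tag{4.2}$$

For $R=s^{1/\alpha}$, (3.3) gives $\|Q\|_\infty+R\|\nabla Q\|_\infty\le C\varepsilon^2s^{-2}$. As $Q$ is supported in $B_{3R}$, the pointwise bound follows.

For general $R$, note that $Q$ is a sum of $2\times2$ minors of $\nabla V$. By [CLMS], its Hardy space norm satisfies $\|Q\|_{\mathcal H^1}\le C\|\nabla V\|_2^2$. Double Riesz transforms map $\mathcal H^1$ to $L^1$, so (4.2) gives
$$\int_{B_R}|H|\le C\int_{B_{3R}}|\nabla u|^2+C\varepsilon^2s^{-1}R^{d-\alpha}.$$
Multiply by $s1_{s>\delta}$ and integrate along a tube. ∎

**Proposition 4.3.** We have $\varepsilon^2+\mathcal C(s|\nabla u|^2)\asymp\beta^2$, where both sides may be infinite.

*Proof.* Fix an $R$-tube and rescale so that $R=1$. Hypothesis $(H_1)$ and the bounds (1.4) and (3.3) persist, with the same $\varepsilon$ and the same constants. Choose $\varphi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$, and put
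$$w(s,y)=\varphi(y-\theta_s),\qquad a_j=2^{j(1-\alpha)}u_j,\qquad e_j(s)=\|wa_j\|_2^2.$$
Then $\|a_j\|_\infty\le C\varepsilon\omega_j$ for $j\ge-4$. By the covering property, it suffices to prove
$$\varepsilon^2+\sum_{j\ge0}e_j(0)\asymp\varepsilon^2+\int_0^1s\|w\nabla u\|_2^2\,ds. \tag{4.3}$$

*Step 1: the energy of a block.* Let $j\ge0$ and $\mathcal E(f)=\int\operatorname{Re}\psi\,|\hat f|^2$, with the unitary Fourier transform. By (3.1) with $\mathcal L'=\mathcal L$,
$$\tfrac12e_j'+\mathcal E(wa_j)=I_1+I_2+I_3,$$
where
$$I_1=\int w\nabla w\cdot\big(S_{j-5}u-S_0u(s,\theta_s)\big)|a_j|^2,$$
$$I_2=-\int wa_j\cdot\big(\mathcal L^1(wa_j)-w\mathcal L^1a_j\big),\qquad I_3=2^{j(1-\alpha)}\int w^2a_j\cdot\mathcal R_j(u,u).$$
The drift $b_1$ has cancelled because of the choice of $\theta$.

By (3.3), $|I_1|\le C\varepsilon^2s^{-1/2}\omega_j^2$. Next,
$$\mathcal L^1(wa_j)-w\mathcal L^1a_j=a_j\mathcal L^1w+\int(w(\cdot+y)-w)(a_j(\cdot+y)-a_j)\,\mathsf n(dy).$$
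So (2.2) and Cauchy–Schwarz give $|I_2|\le C\varepsilon^2\lambda_j^{1/2}\omega_j^2$.

Since $\Phi_0$ has a finite first moment, every $g\ge0$ satisfies
$$\int w^2\,\Phi_j*g\le C\int w^2g+C2^{-j}\|g\|_\infty.$$
Insert Lemma 2.2 into $I_3$. In its first two terms use $(\Phi_j*|a_k|)^2\le C\Phi_j*|a_k|^2$, and in its last term use $|a_j|\le C\varepsilon$. This gives
$$|I_3|\le C\varepsilon\sum_{k\ge j-4}2^{-(2-\alpha)|k-j|}\lambda_k\big(e_k+2^{-j}\varepsilon^2\omega_k^2\big).$$
Terms with $k<0$ occur only for $j<4$, and are $O(\varepsilon^3)$.

Finally, $(S_{j-5}w)a_j$ has spectrum in $2^{j-2}\le|\xi|\le2^{j+2}$, while
$$\|(w-S_{j-5}w)a_j\|_{H^1}\le C4^{-j}\varepsilon\omega_j.$$
Thus $(H_1)$ gives
$$c\lambda_je_j-C\varepsilon^2\omega_j^2\le\mathcal E(wa_j)\le C\lambda_je_j+C\varepsilon^2\omega_j^2.$$
For $j<2$ this is trivial.

Put $D_j=\int_0^1(1+s\lambda_j)\lambda_je_j\,ds$, so that $D_j\le C\varepsilon^2$. We have shown that
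$$-C\lambda_je_j-r_j\le e_j'\le-c\lambda_je_j+r_j, \tag{4.4}$$
where $r_j\ge0$ and
$$\rho_j:=\int_0^1(1+s\lambda_j)r_j\,ds\le C\varepsilon^2\lambda_j^{-1/2}+C\varepsilon\sum_{k\ge0}2^{-(2-\alpha)|k-j|}D_k. \tag{4.5}$$

*Step 2: summation.* Let $G_j=\int_0^1s\lambda_j^2e_j\,ds\le D_j$. The upper bound in (4.4) gives
$$D_j\le C(e_j(0)+\rho_j).$$
The lower bound gives $e_j(0)\le C(e_j(s)+\rho_j)$ for $s\le1/\lambda_j$, and hence
$$e_j(0)\le C(G_j+\rho_j).$$
So, for either choice $g_j=e_j(0)$ or $g_j=G_j$,
$$D_j\le Cg_j+C\varepsilon^2\lambda_j^{-1/2}+(\mathcal AD)_j.$$
Here $\mathcal A$ is a positive operator of norm at most $C\varepsilon\le1/2$ on both $\ell^1$ and $\ell^\infty$. Since $D\in\ell^\infty$, iteration gives $\sum D_j\le C\sum g_j+C\varepsilon^2$. Together with (4.5), this yields
$$\varepsilon^2+\sum_{j\ge0}e_j(0)\asymp\varepsilon^2+\sum_{j\ge0}G_j=\varepsilon^2+\int_0^1s\sum_{j\ge0}4^j\|wu_j\|_2^2\,ds. \tag{4.6}$$

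*Step 3: almost orthogonality.* Let $h=u-S_{-2}u$, so that $h_j=u_j$ for $j\ge0$. By (3.3),
$$\|wh\|_2+\|\nabla(wh)-w\nabla u\|_2\le C\varepsilon s^{-1/2}.$$
In $[w,\Delta_j]h$ we may replace $w$ by $S_{j-5}w$, with an $L^2$ error at most $C4^{-j}\|h\|_\infty$. We may then replace $h$ by $\tilde h_j$. The kernel formula for the commutator gives
$$\|wu_j-\Delta_j(wh)\|_2\le C4^{-j}\|h\|_\infty+C2^{-j}\|\tilde h_j\|_\infty\le C\varepsilon s^{-1/2}2^{-j(1+\sigma)}.$$
Since $\sigma>0$, Plancherel's theorem yields
$$\varepsilon^2s^{-1}+\sum_{j\ge0}4^j\|wu_j\|_2^2\asymp\varepsilon^2s^{-1}+\|w\nabla u\|_2^2.$$
Together with (4.6), this proves (4.3). ∎

## 5. Proof of Theorem 2

Write $A=\nabla u$, $U=sA$ and $\mathcal D=\partial_s+u\cdot\nabla-\mathcal L$. For $0\le\delta\le1$ put
$$k_\delta^2=\varepsilon^2+\mathcal K(s|A|^21_{s>\delta}).$$
By (3.3) and Section 4,
$$|U|\le C\varepsilon,\qquad\mathcal K(s|H|1_{s>\delta})\le Ck_\delta^2,\qquad k_0\asymp\beta. \tag{5.1}$$
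In Sections 5.1–5.3, $\|\cdot\|_q$ with $q<\infty$ denotes the $L^q(\Omega)$ norm.

### 5.1. The basic identity

Differentiating (1.1) gives $\mathcal DA=-A^2-H$. Hence
$$\mathcal DU=A-sA^2-sH.$$
Fix $(t,x)$, evaluate all fields at $(s,X_{t,s}(x))$, and use the time variable $\tau=t-s$. Then
$$dJ=-AJ\,d\tau,\qquad dU=-\mathcal DU\,d\tau+dM.$$
Here $M$ is a matrix martingale with $M_0=0$ and jumps at most $C\varepsilon$. Its predictable bracket, summed over the entries, is $\int\Gamma\,d\tau$, where
$$\Gamma=\mathcal L|U|^2-2U:\mathcal LU\ge0.$$
In $d((I-U)J)$, the terms containing $A$ and $sA^2$ cancel, leaving $-dM\,J-sHJ\,d\tau$. Thus
$$J-I=UJ-U(t,x)-\int_0^\tau dM\,J-\int_0^\tau sHJ\,d\tau'. \tag{5.2}$$

We also have
$$\mathcal D|U|^2=2s|A|^2-2sU:(A^2+H)-\Gamma. \tag{5.3}$$
For $0<\delta\le t$, Itô's formula and (5.1) therefore give
$$\Big|\mathbb E\int_\delta^t(\Gamma-2s|A|^2)\,ds\Big|\le C\varepsilon^2+C\varepsilon k_\delta^2. \tag{5.4}$$
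In particular, $\mathcal K(\Gamma1_{s>\delta})\le Ck_\delta^2$.

We need an inequality of Garsia–Emery type. Let $F\ge0$ be bounded, and let $\xi\ge0$ be bounded, continuous, adapted and nondecreasing in $\tau$, with final value $\xi^*$. Then
$$\Big\|\int\xi F\,d\tau\Big\|_r\le r\,\mathcal K(F)\,\|\xi^*\|_r,\qquad r\ge1. \tag{5.5}$$
For $r=1$, integrate by parts and use the Markov property. For $r>1$, put $V_\tau=\int_0^\tau\xi F$, apply the case $r=1$ to $rV^{r-1}\xi$, and use Hölder's inequality.

### 5.2. Part (a)

Fix $\delta>0$. The random variable $J^*=\sup_{\delta\le s\le t}|J_{t,s}|$ is bounded. For $q\ge2$, the Burkholder–Rosenthal inequality for a martingale $\mathcal M$ starting at zero reads
$$\|\sup|\mathcal M|\|_q\le C_q\big(\|\langle\mathcal M\rangle^{1/2}\|_q+\|\sup|\Delta\mathcal M|\|_q\big).$$
Applying it and (5.5) to (5.2), we obtain
$$\Big\|\sup_{\delta\le s\le t}|J_{t,s}-I|\Big\|_q\le C_q(k_\delta+k_\delta^2)\|J^*\|_q.$$
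If $k_\delta$ is small, depending on $q$, absorption gives
$$\Big\|\sup_{\delta\le s\le t}|J_{t,s}-I|\Big\|_q\le C_qk_\delta. \tag{5.6}$$
Since $k_\delta\le k_0\le C\beta$, we may let $\delta\downarrow0$ when $\beta\le\varepsilon_q$.

Both integrals in (5.2) then converge almost surely as $s\downarrow0$. The first is an $L^q$-bounded martingale, and the second converges absolutely.

By (5.3), the bounded process $|U|^2$ is the sum of a martingale and a process of integrable variation, so it also converges. Its limit is zero, because
$$\int_0^t|U|^2\,\frac{ds}s=\int_0^ts|A|^2ds<\infty\quad\text{a.s.}$$
Hence $J_{t,s}(x)$ converges almost surely and in $L^q$.

By (3.4), almost surely $X_{t,s}$ converges uniformly in $x$ as $s\downarrow0$. The limit is the unique solution $X_{t,0}$ of (1.2), and it preserves volume. Dominated convergence gives $J_{t,s}\to J_{t,0}$ in $L^q(\Omega\times B)$ for every ball $B$. This identifies $J_{t,0}$ as the weak gradient of $X_{t,0}$. ∎

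### 5.3. Part (b)

One inequality follows from (a). For the other, let $0<\delta<t$, and suppose that $k=k_\delta$ is small enough for (5.6) with $q=2$. By (5.5),
$$\Big\|\int_0^{t-\delta}dM\,(J-I)\Big\|_2+\Big\|\int_0^{t-\delta}sHJ\,d\tau\Big\|_2\le Ck^2.$$
So (5.2) gives $\|M_{t-\delta}\|_2\le\eta_1+C\varepsilon+Ck^2$.

On the other hand, $\|M_{t-\delta}\|_2^2=\mathbb E\int_\delta^t\Gamma\,ds$. Using (5.4) and taking the supremum over $(t,x)$, we get
$$k\le C\big(\eta_1+\varepsilon+k^2+\varepsilon^{1/2}k\big).$$
Thus there is a constant $k_*>0$ such that
$$k_\delta\le k_*\quad\Longrightarrow\quad k_\delta\le C(\eta_1+\varepsilon).$$
The function $\delta\mapsto k_\delta$ is continuous on $(0,1]$ by (3.3), and $k_1=\varepsilon$. If $\eta_1+\varepsilon$ is small, continuity gives $k_\delta\le C(\eta_1+\varepsilon)$ for all $\delta>0$. Hence $\beta\le Ck_0\le C(\eta_1+\varepsilon)$, which proves the first equivalence.

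Now let $T=\infty$ and $\varepsilon=[u_0]_\infty$. It remains to show that $\varepsilon\le C\eta_\infty$. For $t/2\le s\le t$ we have $|J_{t,s}-I|\le C\varepsilon$ and $|\mathcal DA|\le C\varepsilon^2t^{-2}$. Therefore
$$\mathbb E(J_{t,t/2}-I)=-\tfrac t2A(t,x)+O(\varepsilon^2),$$
and so $t\|\nabla u(t)\|_\infty\le2\eta_\infty+C\varepsilon^2$.

With $r=2^{-j}$, (2.2) gives $\|\mathcal L^ru_j\|_\infty\le C\lambda_j\|u_j\|_\infty$. Integrate (3.1) backward from time $1/\lambda_j$ along the characteristics of $S_{j-5}u-b_r$. Gronwall's lemma and (3.2), in which now $m_j=\lambda_j$, give
$$2^{j(1-\alpha)}\|u_j(0)\|_\infty\le C2^{j(1-\alpha)}\|u_j(1/\lambda_j)\|_\infty+C\varepsilon^2\le C(\eta_\infty+\varepsilon^2).$$
Take the supremum over $j$ and absorb $C\varepsilon^2$. ∎

### 5.4. Part (c)

Let $c_k=ak^{-1/2}$ with $a>0$ small, and take the shear flow
$$u_0(x)=\Big(\sum_{k\ge1}c_k2^{k(\alpha-1)}\sin(2^kx_2),\,0,\dots,0\Big).$$
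It lies in $B^{1-\alpha}_{\infty,q}$ for all $q>2$, and $[u_0]_\infty\le a$. The nonlinearity vanishes, so $u(t)=e^{t\mathcal L}u_0$. The first component of $X_{t,0}(x)$ is $x_1+L_t^1-g(x_2+L_t^2)$, where
$$g(y)=\sum_kc_k2^{-k}\operatorname{Im}(\zeta_ke^{i2^ky}),\qquad\zeta_k=\int_0^t\lambda_ke^{-s\lambda_k}e^{i2^k(L^2_{t-s}-L^2_t)}\,ds.$$

We have $|\zeta_k|\le1$ and $\mathbb E\zeta_k=(1-e^{-2t\lambda_k})/2$. Put
$$\Sigma_m=\sum_{k\le m}c_k^2|\zeta_k|^2,\qquad s_m=\sum_{k\le m}c_k^2\to\infty.$$
Then $\Sigma_m\le s_m$, and $\mathbb E\Sigma_m\ge s_m/5$ for large $m$. So $\mathbb P(\Sigma_m\ge s_m/10)\ge1/10$, and $\Sigma_\infty=\infty$ with positive probability.

This event is unchanged if the integrals defining $\zeta_k$ are restricted to $[0,s_0]$, for any $s_0>0$. By Blumenthal's zero–one law for the time-reversed process, it has probability one.

Wherever $g$ is differentiable, its differentiated Fourier series is Abel summable, by Fatou's theorem. A lacunary series that is Abel summable on a set of positive measure has square-summable coefficients [Zy, Ch. V, §6]. Hence $g$ is almost surely almost nowhere differentiable. In particular, it is not locally absolutely continuous. ∎

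## 6. The representation formula

### Proof of Theorem 3

Put $W_{t,s}f=\mathbb E[J_{t,s}^\top f(X_{t,s})]$. By Minkowski's inequality, $[\![S_nu_0]\!]_1\le C\beta$. Choose $c_p$ so that Theorem 2(a), with $q=2p'$, applies to $u_0$ and to every $S_nu_0$. Hölder's inequality and volume preservation give
$$\|W_{t,s}f\|_p\le C_p\|f\|_p,\qquad0\le s\le t.$$

*Step 1: positive times and smooth data.* We have $A^\top u+\mathcal Du=\nabla(|u|^2/2-\pi)$. For $s>0$, Itô's formula for $J^\top u$ therefore gives
$$u(t)=W_{t,s}u(s)+\int_s^tW_{t,r}\nabla\big(\tfrac12|u|^2-\pi\big)(r)\,dr.$$
Since $J^\top(\nabla f)(X)=\nabla(f\circ X)$, every divergence-free $\phi\in C_c^\infty$ satisfies
$$\langle u(t),\phi\rangle=\langle W_{t,s}u(s),\phi\rangle. \tag{6.1}$$
If $u(s)\in L^p$, it follows that
$$u(t)=\mathbf PW_{t,s}u(s). \tag{6.2}$$
On $\mathbb T^d$ this is immediate, because the pressure is periodic. On $\mathbb R^d$, the difference of the two sides is divergence free, curl free and in $L^\infty+L^p$, so it is constant. The constant is zero because
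$$\|S_lu(t)\|_\infty\le\|S_lu(s)\|_\infty+C2^l\int_s^t\|u\|_\infty^2\,dr\to0\qquad(l\to-\infty).$$

Suppose that $u_0\in C_b^\infty\cap L^p$. Then $[u_0]_t=O(t^{1/2})$. Theorem 1 on $[0,t]$ and the rescaled form of (3.3) show that $|u(t)|_\sigma$ stays bounded. So $u(s)\to u_0$ boundedly and locally uniformly, and (6.1) and (6.2) also hold for $s=0$.

*Step 2: the $L^p$ bound.* By Step 1, the solutions with data $S_nu_0$ are bounded in $L^p$ by $C_p\|u_0\|_p$. They converge to $u$ by the compactness and uniqueness arguments of Section 3. Hence $\|u(t)\|_p\le C_p\|u_0\|_p$, and $u(s)\rightharpoonup u_0$ in $L^p$ as $s\downarrow0$.

*Step 3: passage to $s=0$.* Fix $0<\delta<t$. We claim that $P_{\delta,s}^*g\to P_{\delta,0}^*g$ strongly in $L^{p'}$ for every $g\in L^{p'}$. These operators are contractions, so we may take $g\in C_c^\infty$.

For $s>0$ we have $P^*_{\delta,s}g=\mathbb E\,g\circ X_{\delta,s}^{-1}$. By (3.3), the Lipschitz constant of $X_{\delta,s}^{-1}$ is at most $s^{-C\varepsilon}\le s^{-1/4}$. For $s/2\le s'\le s$, (3.4) shows that the flow from $s$ to $s'$ moves points by at most $Cs^{1/2}+|L_{\delta-s'}-L_{\delta-s}|$. By (2.3), $\mathbb E\min\{1,|L_\tau|\}\le C\tau^{1/2}$. Consequently
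$$\|P^*_{\delta,s}g-P^*_{\delta,s'}g\|_\infty\le C(g,u_0,L)\,s^{1/4}.$$
Summing over dyadic times shows that the family is Cauchy in $L^\infty$. It is bounded in $L^1$, so it is Cauchy in $L^{p'}$. The convergence $X_{\delta,s}\to X_{\delta,0}$ identifies the limit, and the claim follows.

Combined with Step 2, the claim gives
$$W_{t,\delta}P_{\delta,s}u(s)\rightharpoonup W_{t,\delta}P_{\delta,0}u_0\qquad(s\downarrow0).$$
For $0\le s\le\delta$, the Markov property gives
$$W_{t,s}f-W_{t,\delta}P_{\delta,s}f=\mathbb E\big[(J_{t,s}-J_{t,\delta})^\top f(X_{t,s})\big].$$
By Theorem 2(a) and dominated convergence, the pairing of the right side with $\phi$ is $o(1)\|f\|_p$ as $\delta\downarrow0$, uniformly in $s\in[0,\delta]$.

Let $s\downarrow0$ and then $\delta\downarrow0$ in (6.1). We obtain (6.1) for $s=0$. Both fields lie in $L^p$, so (1.3) follows. ∎

### Proof of Corollary 4

*The datum.* Put $c_j=2^{j(1-\alpha+d/p)}\|\Delta_ju_0\|_p$ and $r=\max\{p,2\}$. For $j\ge n\ge0$, the Bernstein and Hölder inequalities give
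$$2^{j(1-\alpha)}\|\Delta_ju_0\|_\infty\le Cc_j,\qquad2^{j(1-\alpha)}\Big(2^{nd}\int_{B(x,2^{-n})}|\Delta_ju_0|^2\Big)^{1/2}\le C2^{(n-j)d/r}c_j.$$
Also $c_j\le C2^{j(d/p-\alpha)}\|\nabla\Delta_ju_0\|_p\to0$. Hence $[\![u_0]\!]_T\to0$ as $T\downarrow0$, uniformly on bounded sets if $p>d/\alpha$. Bernstein's inequality also gives $[u_0]_\infty\le C\|\nabla u_0\|_{d/\alpha}$.

*The viscosity.* The field $\nu^{-1}u(t/\nu)$ corresponds to the exponent $\nu^{-1}\psi(\nu^{1/\alpha}\xi)$, which satisfies $(H_\nu)$ with the same $\Lambda$. By (2.1),
$$[\![u_0/\nu]\!]_{\nu T}\le C\nu^{-1/2}[\![u_0]\!]_T.$$
So Theorems 1–3 apply on an interval $[0,T]$ independent of $\nu\ge1$.

For any $q$, Theorem 2(a) applies on some shorter interval $[0,\delta]$. Since $J_{t,\delta}$ is bounded, the Markov property extends the $q$-th moment bound to $[0,T]$.

*Continuity in $W^{1,p}$.* Write $\mathrm df=\nabla f-(\nabla f)^\top$. For $f\in C_c^\infty$ and $s>0$, the chain rule gives
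$$\mathrm d(W_{t,s}f)=\mathbb E\big[J_{t,s}^\top(\mathrm df)(X_{t,s})J_{t,s}\big].$$
This passes to $s=0$ by Theorem 2(a). Since $\|\nabla\mathbf Pg\|_p\le C_p\|\mathrm dg\|_p$, the operators $\mathbf PW_{t,s}$ are uniformly bounded on $W^{1,p}$.

As $t\downarrow0$, we have $\sup_x\|J_{t,0}-I\|_{L^{2p'}(\Omega)}\to0$, and $P_{t,0}\to I$ strongly on $L^p$. Hence $u(t)\to u_0$ in $W^{1,p}$. Continuity at positive times follows from (6.2), since the drift is bounded in $C_b^4$ on $[s,T]$. Uniqueness is part of Theorem 1.

*Global existence.* Make the same time change, so that the datum is $u_0/\nu$. On $\mathbb R^d$, apply Theorem 1 with $T=\infty$.

On $\mathbb T^d$, suppose that $[u_0/\nu]_1\le\varepsilon'\ll\varepsilon_0$, and let $\bar u$ be the conserved mean. By (3.3) and the energy inequality, $\|u(t)-\bar u\|_2\le C\varepsilon'$ for $t\ge1$.

If $[u(m)]_1\le\varepsilon_0$ at an integer time $m$, the solution extends to time $m+1$, with $\|\nabla^2u(m+1)\|_\infty\le C\varepsilon_0$. Interpolation gives, for some $\vartheta=\vartheta(d)>0$,
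$$[u(m+1)]_1\le C\|\nabla u(m+1)\|_\infty\le C(\varepsilon')^\vartheta\varepsilon_0^{1-\vartheta}\le\varepsilon_0.$$
So the solution is global.

Finally, $W_{t,0}=W_{t,s}W_{s,0}$, and $W_{t,s}$ preserves gradients. Therefore (6.2) extends (1.3) and the continuity in $W^{1,p}$ to all times. The moment bounds extend by the Markov property. ∎

**Remark (uniqueness for the Lagrangian system).** Let $v\in C([0,T];W^{1,p})\cap C((0,T];C_b^3)$ solve (1.2)–(1.3). Suppose its Jacobians are uniformly bounded in $L^{p'}(\Omega)$ and converge there as $s\downarrow0$. As above, $v(t)=\mathbf PW_{t,s}v(s)$, with $W$ now built from $v$. By [Z, Theorem 2.3], $v$ solves (1.1), and so $v=u$. Zhang's solutions solve (1.1) in $C_tW^{1,p}$, so they also coincide with ours.

## 7. Proof of Theorem 5

Let $\beta=\|u_0\|_{\mathrm{BMO}^{-1}}$ be small. By [KT], the solution and its Picard iterates satisfy
$$\sup_ss^{1/2}\|u(s)\|_\infty+\sup_{x,R}\Big(R^{-d}\int_0^{R^2}\!\!\int_{B(x,R)}|u|^2\Big)^{1/2}\le C\beta.$$
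The smoothing estimates for bounded mild solutions [KNSS, §4], applied from time $s/2$, give $s^{(m+1)/2}\|\nabla^mu(s)\|_\infty\le C_m\beta$.

So (3.3) holds with $\alpha=2$, $\sigma=0$ and $\varepsilon=\beta$, where $|u|_0$ is the oscillation of $u$. Also (2.3) holds with $Y^r=L$, $Z^r=0$ and $b_r=0$. The proofs of Lemmas 4.1 and 4.2 apply unchanged.

We replace Proposition 4.3 by a direct estimate. Multiply the local energy equality
$$\partial_s\tfrac{|u|^2}2+|\nabla u|^2=\Delta\tfrac{|u|^2}2-\operatorname{div}\big((\tfrac{|u|^2}2+\pi)u\big)$$
by $s$ times a spatial cutoff at scale $R$, and integrate. We may subtract from $\pi$ its local mean, and $\|\pi\|_{\rm BMO}\le C\|u\|_\infty^2$. This gives
$$\int_0^{R^2}\!\!\int_{B_{2R}}s|\nabla u|^2\le C\int_0^{R^2}\!\!\int_{B_{3R}}|u|^2+C\beta^2R^d+CR^{d-1}\int_0^{R^2}s\|u\|_\infty^3\,ds\le C\beta^2R^d.$$
Since $\int_0^{R^2}\|u\|_\infty ds\le C\beta R$, every $R$-tube lies in a straight cylinder of radius $2R$. Hence $\mathcal C(s|\nabla u|^2)\le C\beta^2$ and $k_0\le C\beta$. Sections 5.1 and 5.2 now prove Theorem 2(a).

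If $u_0\in L^p$, the Picard iterates satisfy
$$\|u^{m+1}(t)\|_p\le\|u_0\|_p+C\beta\int_0^t(t-s)^{-1/2}s^{-1/2}\|u^m(s)\|_p\,ds.$$
So $\sup_t\|u(t)\|_p\le2\|u_0\|_p$, which replaces Step 2 of Section 6. Identity (6.1) and Step 3 are unchanged, since they use (3.4) only through $\int_0^s\|u\|_\infty\,dr\le Cs^{1/2}$. ∎
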